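\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\k}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}

\title[The second Frobenius kernel of $GL_n$]{Domino patterns and the cohomology of the second Frobenius kernel of $GL_n$ in characteristic two}
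\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
We compute the cohomology algebra of the second Frobenius kernel of $GL_n$ in characteristic two, for every $n$ and in all degrees. It is the Frobenius twist of the algebra of Lie algebra invariants on the variety of pairs of commuting square-zero matrices.

This algebra is reduced, weakly normal and Cohen--Macaulay. It has a basis indexed by explicit lattice points, and its odd part vanishes exactly when $n$ is odd. The proof degenerates a Troesch complex to a complex whose homology is a toric face ring.
\end{abstract}

\maketitle

\section{Introduction}

Let $\k$ be an algebraically closed field of characteristic $p>0$, let $G=GL_n$, and let $G_r$ be its $r$-th Frobenius kernel. The effect of Frobenius twists on the cohomology of $G$ is governed by the algebra $H^*(G_r,\k)$, through the spectral sequence
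$$H^s\big(G,H^t(G_r,\k)^{(-r)}\otimes M\big)\Longrightarrow H^{s+t}(G,M^{(r)})\;.$$

When $n$ is large with respect to $M$, this effect is well understood. Touz\'e \cite{Touze} studied it with the coresolutions of Troesch \cite{Troesch}, and the collapsing conjecture of \cite{Touze} was proved by Cha{\l}upnik \cite{Chalupnik}. Touz\'e also obtained a cohomological form of the fundamental theorems of invariant theory for large $n$, and asked what remains true in small rank. There one has to face $H^*(G_r,\k)$ itself.

For $r=1$ and $p>n$, this algebra is the coordinate ring of the nilpotent cone \cite{AJ,FP}. For $r\ge 2$, it is finitely generated \cite{FS}, and its spectrum is homeomorphic to the variety of $r$-tuples of commuting $p$-nilpotent matrices \cite{SFB1,SFB2}. The latter theorem holds only up to nilpotent elements and $p$-th powers, so it gives neither the algebra nor its dimensions. The published exact computations that we know for $r\ge2$ concern low degrees \cite{BNP,Wright} or rank one \cite{AJ,Ngo}; see the survey \cite{Bendel}.

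In this article we treat $p=r=2$ in every rank. Let $\C$ be the reduced variety
$$\C=\{(y,x)\in\mathfrak{gl}_n\times\mathfrak{gl}_n\;:\;y^2=x^2=0,\ xy=yx\}\;.$$
The group $G$ acts by conjugation. We grade $\k[\C]$ by putting the entries of $y$ in degree $1$ and those of $x$ in degree $2$.

\begin{theorem}\label{thm-main}
Let $\k$ have characteristic $2$ and let $G=GL_n$, with $n\ge1$.
\begin{itemize}
\item[(i)] There is an isomorphism of graded $G$-algebras
$$H^*(G_2,\k)\simeq \big(\k[\C]^{G_1}\big)^{(1)}\;.$$
\item[(ii)] The algebra $H^*(G_2,\k)$ is reduced, weakly normal and Cohen--Macaulay.
\item[(iii)] Its Poincar\'e series is $\sum_{\pi\in\D}t^{\,s(\pi)+2|\mu(\pi)|}$, where $\D$ is the set of balanced domino patterns of definition \ref{def-domino}.
\item[(iv)] If $n$ is odd, $H^*(G_2,\k)$ is concentrated in even degrees. It is the second Frobenius twist of the weak normalization of $\k[\C]$, with degrees doubled. If $n$ is even, then $H^{n+1}(G_2,\k)\neq0$.
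\end{itemize}
\end{theorem}

The isomorphism is induced by the map of Suslin, Friedlander and Bendel. Thus the theorem shows that this map is injective and determines its image. The Cohen--Macaulay property was proved for the reduced cohomology rings of the Frobenius kernels of $SL_2$ by Ngo \cite{Ngo}, who conjectured that it persists in higher rank. Part (ii) also gives a new proof that $\C$ is equidimensional, a result of Levy \cite{Levy}.

The proof rests on two observations.
\begin{itemize}
\item In characteristic two, the cohomology of $G_1$ with coefficients in all the induced modules at once is computed by a derivation of a flag algebra. A partial Gelfand--Tsetlin degeneration turns this into a sum of complexes with at most one-dimensional homology.
\item The coordinate ring of the square-zero matrices involves only self-dual highest weights. For these weights the homology has a fixed parity in each polynomial degree, so nothing is lost in the degeneration.
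\end{itemize}
The degeneration is a coarser form of the one in \cite{GL,KM}. Our patterns are a variant of domino tableaux, and $s(\pi)$ counts vertical dominoes, like the spin statistic of \cite{CL}.

The result has definite limits. We prove nothing about the other pairs $(p,r)$ with $r\ge2$. For them the algebra $\k[x_1,\dots,x_r]/(x_i^p)$ is wild, whereas we use the tameness of $\k[x,y]/(x^2,y^2)$. Nor do we settle Touz\'e's generation question for $p=r=2$; see question \ref{qn}.

Let us outline the paper. Sections \ref{sec-background} and \ref{sec-complex} gather standard material. Section \ref{sec-domino} carries out the degeneration. In section \ref{sec-squarezero} we compute the cohomology of $G_1$ with coefficients in the functions on square-zero matrices. In section \ref{sec-second} we pass to $G_2$ and prove theorem \ref{thm-main}.

\section{Background and notations}\label{sec-background}

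\subsection{Notations}
From now on $\k$ has characteristic $2$, and all varieties are reduced. We put $G=GL_n$ and $\g=\mathfrak{gl}_n$. The map $F$ squares the entries of a matrix. We identify $G_1$-modules with restricted $\g$-modules. For a dominant weight $\mu=(\mu_1\ge\dots\ge\mu_n)$, we let $\nabla(\mu)$ be the induced module, and we put $\mu^*=(-\mu_n,\dots,-\mu_1)$. Our reference for representation theory is \cite{Jantzen}.

If $B$ is a commutative algebra, $B^{[2]}$ is its subalgebra of squares and $Q(B)$ is its total ring of fractions. If $B$ is a reduced $G$-algebra defined over $\mathbb{F}_2$, the Frobenius map identifies $B^{(1)}$ with $B^{[2]}$. A reduced finitely generated algebra $B$ is \emph{weakly normal} if $f\in Q(B)$ and $f^2\in B$ imply $f\in B$. Its weak normalization is the set of $f\in Q(B)$ such that $f^{2^N}\in B$ for some $N$.

\subsection{Filtrations}
All filtrations are increasing, indexed by $\Z$, exhaustive and separated. The first lemma is a standard deformation statement; compare \cite{BF}.

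\begin{lemma}\label{lm-lift}
Let $B$ be a connected graded commutative algebra, finite dimensional in each degree, with a multiplicative filtration by graded subspaces. Assume that $\gr B$ is finitely generated and reduced. Then so is $B$. If moreover $\gr B$ is Cohen--Macaulay, or weakly normal, then so is $B$.
\end{lemma}
\begin{proof}
The first assertion is clear. Let $\mathcal{R}=\bigoplus_j B_{\le j}\hbar^j$ be the Rees algebra. It is finitely generated, $\mathcal{R}/\hbar=\gr B$, and $\mathcal{R}[\hbar^{-1}]=B[\hbar^{\pm1}]$. It is bigraded, and $\hbar$ lies in its unique maximal homogeneous ideal. So if $\gr B$ is Cohen--Macaulay, then so are $\mathcal{R}$ and $B$.

Assume that $\gr B$ is weakly normal. Let $0\ne f\in Q(B)$ with $f^2\in B$, and let $j$ be the filtration degree of $f^2$. For each minimal prime $\mathfrak{q}$ of $\hbar\mathcal{R}$, the maximal ideal of $\mathcal{R}_{\mathfrak q}$ is generated by the nonzerodivisor $\hbar$. Hence $\mathcal{R}_{\mathfrak q}$ is a discrete valuation ring. Its fraction field is flat over $B$, so it receives $Q(B)$.

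The element $f^2\hbar^j\in\mathcal{R}$ is nonzero modulo $\hbar$, so it is a unit at some $\mathfrak q$. Thus $j$ is even, and $f\hbar^{j/2}\in\mathcal{R}_{\mathfrak q}$ for all $\mathfrak q$. The residues of $f\hbar^{j/2}$ form an element of $Q(\gr B)$ whose square is the initial form of $f^2$. This element lies in $\gr B$, so it is the initial form of some $h\in B$. Then $(f+h)^2$ has filtration degree less than $j$.

We may choose $h$ so that $h^2$ only involves degrees in which $f^2$ is nonzero. Repeating the procedure, we stay in a finite dimensional subspace of $B$, so we end with $0$. Hence $f\in B$.
\end{proof}

\begin{lemma}\label{lm-parity}
Let $C$ be a filtered differential graded algebra which is a direct sum of filtered complexes $C_\alpha$, each finite dimensional in every degree. Assume that each $H^*(\gr C_\alpha)$ is concentrated in degrees of one parity. Then $\gr H^*(C)\simeq H^*(\gr C)$ as algebras.
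\end{lemma}
\begin{proof}
The spectral sequence of each $C_\alpha$ converges, and its differentials change the parity of the degree.
\end{proof}

\subsection{Square-zero matrices}
Let $U$ be the group of upper unitriangular matrices. Let $R\subset\k[G]$ be the algebra of invariants for right multiplication by $U$. Then $R=\bigoplus_\mu R_\mu$, where $R_\mu\simeq\nabla(\mu^*)$ consists of the functions of degree $\mu_j$ in the $j$-th column. We put
$$\Gamma=\{\mu\text{ dominant}:\mu=\mu^*\}\;,\qquad R_\Gamma=\bigoplus_{\mu\in\Gamma}R_\mu\;.$$
For $\mu\in\Gamma$ we put $|\mu|=\mu_1+\dots+\mu_{\lfloor n/2\rfloor}$, and we place $R_\mu$ in degree $|\mu|$. Let $\N=\{x\in\g:x^2=0\}$. The following is well known.

\begin{proposition}\label{prop-N}
The variety $\N$ is normal. The algebra $\k[\N]$ has a multiplicative filtration by graded $G$-submodules, with $\gr\k[\N]\simeq R_\Gamma$ as graded $G$-algebras.
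\end{proposition}
\begin{proof}
Closures of conjugacy classes of matrices are normal \cite{Donkin}. Let $\mathrm{Gr}$ be the Grassmannian of subspaces $W\subset V=\k^n$ of dimension $\lfloor n/2\rfloor$. The vector bundle $\{(W,x):xV\subset W\subset\ker x\}$ maps properly and birationally onto $\N$. So the degree $j$ part of $\k[\N]$ is $H^0(\mathrm{Gr},S^j(V/W\otimes W^\vee))$.

By the Cauchy filtration \cite{ABW} and Kempf's vanishing theorem, this module has a good filtration whose sections are the $\nabla(\mu)$ with $\mu\in\Gamma$ and $|\mu|=j$, each occurring once. So $\k[\N]^U$ is a multiplicity free domain whose weights form the free commutative monoid $\Gamma$. It is therefore the monoid algebra of $\Gamma$.

By Grosshans' theorem \cite{Grosshans}, if a $G$-algebra $A$ has a good filtration, then the graded algebra of its height filtration is $\bigoplus_\mu A^U_\mu\otimes\nabla(\mu)$, with the Cartan product. This gives the result.
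\end{proof}

\section{A cochain complex for the first Frobenius kernel}\label{sec-complex}

Let $\mathfrak h$ be a finite dimensional restricted Lie algebra, and let $M$ be a restricted module. Let $C^s(M)=S^s(\mathfrak h^\vee)\otimes M$ be the space of homogeneous polynomial maps $f:\mathfrak h\to M$ of degree $s$. Put
$$(\delta f)(y)=df_y(y^{[2]})+y\cdot f(y)\;.$$
Then $\delta^2=0$. This is the complex of May and Priddy \cite{May,Priddy}.

\begin{proposition}\label{prop-May}
The complex $C(M)$ computes the restricted cohomology of $M$. The identification is natural in $(\mathfrak h,M)$ and compatible with products.
\end{proposition}
\begin{proof}
The functor $C$ is exact, and $H^0(C(M))=M^{\mathfrak h}$. If $M$ is the dual of the restricted enveloping algebra, the Poincar\'e--Birkhoff--Witt filtration degenerates $C(M)$ to the Koszul complex $S(\mathfrak h^\vee)\otimes\Lambda(\mathfrak h^\vee)$. So $C(M)$ is exact in positive degrees when $M$ is injective, and $H^*(C(-))$ is the universal $\delta$-functor. The product $C(M)\otimes C(M')\to C(M\otimes M')$ is a natural chain map, so it induces the cup product.
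\end{proof}

We use this for $\mathfrak h=\g$. If $X$ is an affine $G$-variety, then $C(\k[X])=\k[\g\times X]$, and $\delta$ is the vector field $(y,x)\mapsto(y^2,y\cdot x)$. Let $Z\subset\g\times X$ be its zero set.

\begin{lemma}\label{lm-res}
Restriction of cocycles to $Z$ defines a morphism of $G$-algebras $\res:H^*(G_1,\k[X])\to\k[Z]$. Its kernel consists of nilpotent elements. Its image lies between $\k[Z]^{[2]}$ and $\k[Z]^{G_1}$.
\end{lemma}
\begin{proof}
Coboundaries vanish on $Z$, squares are cocycles, and $G_1$ acts trivially on its own cohomology. If a cocycle $c$ vanishes on $Z$, then $c^N=\sum f_i\,\delta h_i$ for some $N$, by the Nullstellensatz. Hence $c^{2N}=\delta(\sum f_i^2h_i\,\delta h_i)$.
\end{proof}

Now take $X=G$, with the action by left multiplication, and put $g'=yg$. Then
\begin{equation}\label{eq-troesch}
C(\k[G])=\k[g,g'][1/\det g]\;,\qquad\delta g=g'\;,\qquad\delta g'=0\;.
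\end{equation}
The cohomological degree is the degree in $g'$. Before localization, this is Troesch's complex for $p=2$ and $r=1$, which goes back to \cite{FLS}. The matrix $y$ is unchanged when $g$ and $g'$ are multiplied on the right by the same element. So $C(R)$ is the algebra of right $U$-invariants in \eqref{eq-troesch}.

\section{Domino patterns}\label{sec-domino}

\subsection{Patterns}
For an $n\times n$ matrix $\pi$, put $\mu^i_j=\pi_{1j}+\dots+\pi_{ij}$, with $\mu^0_j=0$. We call $\mu(\pi)=(\mu^n_1,\dots,\mu^n_n)$ the \emph{shape} of $\pi$.

Let $\M_0$ be the set of matrices of nonnegative integers such that
$$\mu^i_{j+1}\le\mu^i_j\qquad\text{and}\qquad\mu^i_{j+2}\le\mu^{i-1}_j$$
whenever the indices make sense. In other words, $\mu^0\subset\mu^1\subset\dots\subset\mu^n$ is a chain of partitions, and each skew diagram $\mu^i/\mu^{i-1}$ has at most two boxes in any column. The identity matrix belongs to $\M_0$. So $\M=\M_0+\Z\cdot\Id$ is the set of lattice points of a rational polyhedral cone.

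For $1\le i\le n$ and $1\le j<n$ we define
$$\ell_{ij}(\pi)=\mu^i_{j+1}-\mu^{i-1}_j\;,\qquad b_{ij}(\pi)=\max(0,\ell_{ij}(\pi))\;.$$
We put $b_{i0}=b_{in}=0$ and, for all $1\le i,j\le n$,
$$a_{ij}(\pi)=\pi_{ij}-b_{ij}(\pi)-b_{i,j-1}(\pi)\;.$$
For $\pi\in\M_0$, the number $b_{ij}$ counts the columns of $\mu^i/\mu^{i-1}$ having boxes in both rows $j$ and $j+1$. The number $a_{ij}$ counts the boxes of row $j$ which are alone in their column. The linear forms $\ell_{ij}$ vanish on $\Id$. So adding $\Id$ to $\pi$ adds $1$ to each $a_{ii}$, and changes no other $a_{ij}$ and no $b_{ij}$.

\begin{definition}\label{def-domino}
A \emph{domino pattern} is an element $\pi\in\M$ such that all the $a_{ij}(\pi)$ are even. Its \emph{spin} is $s(\pi)=\sum_{i,j} b_{ij}(\pi)$. It is \emph{balanced} if $\mu(\pi)\in\Gamma$. We let $\D$ be the set of balanced domino patterns. Two patterns are \emph{compatible} if $\ell_{ij}(\pi)\ell_{ij}(\pi')\ge0$ for all $i,j$.
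\end{definition}

\begin{lemma}\label{lm-spin}
For a domino pattern of shape $\mu$ we have $s(\pi)\equiv\mu_2+\mu_4+\cdots\pmod 2$. If $\pi$ is balanced, then $s(\pi)\equiv(n+1)|\mu|\pmod 2$.
\end{lemma}
\begin{proof}
Sum the equalities $\pi_{ij}=a_{ij}+b_{ij}+b_{i,j-1}$ over all $i$ and all even $j$. Each $b_{ij}$ with $1\le j<n$ occurs exactly once, which gives the first congruence.

Now let $\mu=\mu^*$. If $n$ is odd, the involution $j\mapsto n+1-j$ preserves parity, so $\mu_2+\mu_4+\dots=0$. If $n$ is even, it reverses parity, so this sum is congruent to $|\mu|$.
\end{proof}

\subsection{The degeneration}
Let $z_{ij}$ and $z'_{ij}$ be the entries of $g$ and $g'$. We grade $\k[g,g']$ by $n\times n$ integer matrices, placing $z_{ij}$ and $z'_{ij}$ in the degree given by the $(i,j)$ matrix unit. This multigrading is preserved by $\delta$.

Give $z_{ij}$ and $z'_{ij}$ the weight $ij$. The \emph{initial form} of a polynomial is its component of highest weight. The initial form of $\det g$ is $\theta=z_{11}\cdots z_{nn}$. Initial forms are multiplicative, so the weight filtration extends to \eqref{eq-troesch}, with associated graded algebra $\k[g,g'][1/\theta]$. This filtration is stable under $\delta$. We give $C(R)$ the induced filtration.

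\begin{proposition}\label{prop-toric}
The algebra $H^*(\gr C(R))$ has a basis $(e_\pi)$ indexed by the domino patterns. The class $e_\pi$ lies in $H^{s(\pi)}(\gr C(R_{\mu(\pi)}))$, and
$$e_\pi e_{\pi'}=\begin{cases}e_{\pi+\pi'}&\text{if $\pi$ and $\pi'$ are compatible,}\\0&\text{otherwise.}\end{cases}$$
\end{proposition}
\begin{proof}
{\bf Step 1: initial forms.}
Arrange the rows of $g$ and $g'$ into a $2n\times n$ matrix, in the order $1<1'<2<2'<\dots<n<n'$. Let $P=\k[g,g']^U$, so that $C(R)=P[1/\det g]$. By standard monomial theory \cite{DEP}, $P$ has a basis $([T])$ indexed by the semistandard tableaux in this alphabet with at most $n$ rows. Here $[T]$ is the product, over the columns of $T$, of the left-justified minors whose rows are the entries of the column.

Consider such a minor, and let $i_1\le i_2\le\cdots$ be its row indices with the primes erased. By the rearrangement inequality, its terms of highest weight are those which take the $j$-th column from a row $i_j$ or $i_j'$, for every $j$. So its initial form is a product of the following factors. An index $i=i_j$ which occurs once contributes $z_{ij}$ or $z'_{ij}$. An index $i=i_j=i_{j+1}$ which occurs twice contributes
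$$D_{ij}=z_{ij}z'_{i,j+1}+z'_{ij}z_{i,j+1}\;.$$
In particular the initial form of $[T]$ is multihomogeneous. Its multidegree is the matrix $\pi\in\M_0$ such that $\pi_{ij}$ is the number of entries $i$ or $i'$ in row $j$ of $T$.

Fix $\pi\in\M_0$. The tableaux of multidegree $\pi$ are obtained by filling each $\mu^i/\mu^{i-1}$ with $i$ and $i'$. A column with two boxes must contain $i$ above $i'$. In row $j$, the first $b_{ij}$ boxes are upper boxes of such columns, and the last $b_{i,j-1}$ boxes are lower ones. The $a_{ij}$ boxes in between may contain any weakly increasing word in $i$ and $i'$.

So the initial forms of these tableaux are the products of $D^b=\prod D_{ij}^{b_{ij}}$ with all the monomials of multidegree $(a_{ij})$. They are linearly independent. Hence $\gr P$ is spanned by the initial forms of the $[T]$, and its component of multidegree $\pi$ is
\begin{equation}\label{eq-piece}
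D^b\cdot\bigotimes_{i,j}\k[z_{ij},z'_{ij}]_{a_{ij}}\;.
\end{equation}
We have $\gr C(R)=(\gr P)[1/\theta]$. Its multidegrees are the $\pi\in\M$. The corresponding component is given by \eqref{eq-piece}, with $\k[z_{ii},z'_{ii}]$ replaced by $\k[z_{ii}^{\pm1},z'_{ii}]$.

{\bf Step 2: homology.}
In characteristic two we have $\delta D_{ij}=0$. So each component is a shifted tensor product of complexes $\k[z,z']_a$ or $\k[z^{\pm1},z']_a$, in which
$$\delta(z^{a-c}z'^{\,c})=(a-c)\,z^{a-c-1}z'^{\,c+1}\;.$$
Such a complex is acyclic if $a$ is odd. If $a$ is even, its homology is spanned by $z^a$. So the component of multidegree $\pi$ is acyclic unless $\pi$ is a domino pattern. In that case its homology is spanned by the class $e_\pi$ of $D^b\prod z_{ij}^{a_{ij}}$, which has degree $s(\pi)$.

{\bf Step 3: products.}
If $\pi$ and $\pi'$ are compatible, the functions $b_{ij}$ and $a_{ij}$ are additive on them. The product of the two representatives is then the representative of $e_{\pi+\pi'}$. Otherwise $s(\pi+\pi')<s(\pi)+s(\pi')$, so the product lies in a zero homology group.
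\end{proof}

\subsection{The face ring}
Let $S=H^*(\gr C(R_\Gamma))$, with basis $(e_\pi)_{\pi\in\D}$. We put $e_\pi$ in degree $s(\pi)+2|\mu(\pi)|$. Then $S$ is connected, and it is finite dimensional in each degree because each $C^s(R_\mu)$ is.

\begin{proposition}\label{prop-face}
The algebra $S$ is finitely generated, reduced, weakly normal and Cohen--Macaulay.
\end{proposition}
\begin{proof}
The elements of $\M$ with shape in $\Gamma$ are the lattice points of a rational polyhedral cone $\Sigma$. Let $\Theta\subset\Sigma$ be obtained by imposing conditions $\ell_{ij}\ge0$, $\ell_{ij}\le0$ or $\ell_{ij}=0$. By the product rule, the $e_\pi$ with $\pi\notin\Theta$ span an ideal. Let $S_\Theta$ be the quotient.

If no $\ell_{ij}$ changes sign on $\Theta$, all patterns in $\Theta$ are compatible, and the $a_{ij}$ are given on $\Theta$ by integral linear forms. So $\D\cap\Theta$ is the intersection of $\Theta$ with a sublattice of finite index, and $S_\Theta$ is its monoid algebra. Finitely many such cones cover $\Sigma$, so $S$ is finitely generated by Gordan's lemma. Moreover $S_\Theta$ is Cohen--Macaulay of dimension $\dim\Theta$, by Hochster's theorem on normal affine monoids \cite{Hochster}.

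If some $\ell_{ij}$ changes sign on $\Theta$, it cuts $\Theta$ into two cones $\Theta_\pm$ of the same dimension. They meet in a cone $\Theta_0$ of codimension one, and there is an exact sequence
$$0\to S_\Theta\to S_{\Theta_+}\oplus S_{\Theta_-}\to S_{\Theta_0}\to0\;.$$
By induction on the number of forms changing sign, and by the depth lemma, $S_\Theta$ is Cohen--Macaulay of dimension $\dim\Theta$. This applies to $S=S_\Sigma$.

Next define an additive map $\tau:S\to S$ by
$$\tau\Big(\sum_{\pi} c_\pi e_\pi\Big)=\sum_{\pi\in2\D}c_\pi^{1/2}e_{\pi/2}\;.$$
A pattern $\pi\in\D$ belongs to $2\D$ if and only if its $b_{ij}$ are even and its $a_{ij}$ are divisible by $4$. So for compatible $\pi,\pi'\in\D$, we have $2\pi+\pi'\in2\D$ if and only if $\pi'\in2\D$. Also, compatibility is invariant under positive scaling. It follows that $\tau(f^2h)=f\,\tau(h)$ for all $f,h\in S$.

In particular $\tau(f^2)=f$, so $S$ is reduced. Finally let $u=f/h\in Q(S)$ with $u^2\in S$. Applying $\tau$ to $f^2=h^2u^2$ gives $f=h\,\tau(u^2)$, so $u\in S$.
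\end{proof}

\section{Coefficients in the square-zero matrices}\label{sec-squarezero}

We now study the algebra
$$\HH=H^*(G_1,\k[\N])\;,$$
in which $H^s(G_1,\k[\N]_j)$ has total degree $s+2j$.

\subsection{Structure of the algebra}

\begin{proposition}\label{prop-H}
The algebra $\HH$ is finitely generated, reduced, weakly normal and Cohen--Macaulay. It has the same Poincar\'e series as $S$. If $n$ is odd, it is concentrated in even degrees.
\end{proposition}
\begin{proof}
By proposition \ref{prop-toric} and lemma \ref{lm-spin}, the homology of $\gr C(R_\mu)$ is concentrated in degrees congruent to $(n+1)|\mu|$ modulo $2$, for $\mu\in\Gamma$. Lemma \ref{lm-parity} gives $\gr H^*(G_1,R_\Gamma)\simeq S$.

This parity depends only on $|\mu|$. So lemma \ref{lm-parity} applies again, to $C(\k[\N])=\bigoplus_jC(\k[\N]_j)$ with the filtration of proposition \ref{prop-N}. It gives $\gr\HH\simeq H^*(G_1,R_\Gamma)$. We conclude by proposition \ref{prop-face} and two applications of lemma \ref{lm-lift}.
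\end{proof}

For $X=\N$, the zero set of $\delta$ is $\C$. By lemma \ref{lm-res}, the map $\res$ is injective, and we identify $\HH$ with its image:
\begin{equation}\label{eq-sandwich}
\k[\C]^{[2]}\subset\HH\subset\k[\C]^{G_1}\;.
\end{equation}

We shall use two standard facts.
\begin{itemize}
\item[(a)] The stabilizer of a tuple $p$ of matrices is the unit group of its centralizer algebra. So it is smooth, and the tangent space to the orbit at $p$ is $\g\cdot p$.
\item[(b)] Let $K$ be a function field over $\k$, and let $d\chi_1,\dots,d\chi_e$ be linearly independent over $K$. If $df$ lies in their span, then $f\in K^{[2]}(\chi_1,\dots,\chi_e)$. To see this, complete the $\chi_i$ to a $2$-basis of $K$.
\end{itemize}
The following computation is an input for the next section, and we claim no novelty for it.

\begin{corollary}\label{cor-G1}
The map $\res$ identifies $H^*(G_1,\k)$ with $\k[\N]^{[2]}$.
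\end{corollary}
\begin{proof}
The algebra $H^*(G_1,\k)$ is a subalgebra of $\HH$, so it is reduced. By lemma \ref{lm-res}, it lies between $\k[\N]^{[2]}$ and $\k[\N]^{G_1}$. Since $\N$ has a dense orbit, facts (a) and (b) show that a $G_1$-invariant function is the square of a rational function. The latter is regular because $\N$ is normal.
\end{proof}

\subsection{Some cocycles in even rank}\label{subsec-Delta}
Let $n=2m$. For a matrix $z=\left(\begin{smallmatrix}z_1&z_2\\z_3&z_4\end{smallmatrix}\right)$ with blocks of size $m$, put $\Delta(z)=\det z_2$. On $\g\times\N$, write
$$\Delta(y+tx)=\sum_i\Delta_it^i\;.$$

\begin{lemma}\label{lm-Delta}
All the products $\Delta_i\Delta_j$ are cocycles. The class of $\Delta_0\Delta_1$ is nonzero, and it has total degree $n+1$.
\end{lemma}
\begin{proof}
Let $z=y+tx$. Since $x^2=0$, we have $\delta z=y^2+t(yx+xy)=z^2$. Hence $\delta z_2=z_1z_2+z_2z_4$, and
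$$\delta\Delta(z)=\tr(z)\Delta(z)=\tr(y)\Delta(z)\;.$$
Thus $\delta\Delta_i=\tr(y)\Delta_i$ for all $i$, which proves the first assertion. At the point of $\C$ given by $x=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $y=\left(\begin{smallmatrix}0&b\\0&0\end{smallmatrix}\right)$, we have $\Delta(y+tx)=\det(b+t)$. So $\Delta_0\Delta_1$ does not vanish on $\C$. It has degree $n-1$ in $y$ and degree $1$ in $x$.
\end{proof}

\subsection{The generic points}
A point of $\C$ is a module structure on $\k^n$ over $L=\k[x,y]/(x^2,y^2)$. For $\lambda\in\k$, let $M(\lambda)$ be the two-dimensional module with $x=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $y=\lambda x$. The components of $\C$ were determined by Levy \cite{Levy}. We only need the weak description in (i) below.

\begin{lemma}\label{lm-generic}
Let $Y$ be an irreducible component of $\C$, with function field $K$. Let $Q\subset K$ be the fraction field of the image of $\HH$.
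\begin{itemize}
\item[(i)] There are an integer $e\ge0$ and a module $N$ such that
$$\sigma(\lambda)=N\oplus M(\lambda_1)\oplus\dots\oplus M(\lambda_e)$$
defines a map $\sigma:\k^e\to Y$ with $G\cdot\sigma(\k^e)$ dense in $Y$. If $e>0$, then $N$ is free, and in particular $n$ is even.
\item[(ii)] At a general point $p=g\sigma(\lambda)$, the tangent space $T_pY$ is spanned by $\g\cdot p$ and the image of the differential of $g\sigma$.
\item[(iii)] We have $Q=K^{G_1}$. If $e=0$, this field is $K^{[2]}$.
\end{itemize}
\end{lemma}
\begin{proof}
The algebra $L$ is self-injective with socle $\k xy$. So every module is a direct sum $L^q\oplus M'$ with $xyM'=0$. Such an $M'$ is given by a pair of linear maps $x,y:\k^d\to\k^{d'}$. For fixed $(q,d,d')$, these modules form an irreducible subset of $\C$, and $Y$ is the closure of one of these subsets.

We apply Kronecker's classification of pencils \cite{Gantmacher,Kac}. If $d\ne d'$, the group $GL_d\times GL_{d'}$ has a dense orbit on the pairs of maps, and we take $e=0$. If $d=d'$, a general pair is equivalent to the identity matrix together with a diagonal matrix, and we take $e=d$ and $N=L^q$. This proves (i).

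By \eqref{eq-sandwich} we have $K^{[2]}\subset Q\subset K^{G_1}$. If $e=0$, then (ii) and (iii) follow from facts (a) and (b).

Assume that $e>0$, and write $n=2m$. At the point $p=g\sigma(\lambda)$, the matrix $z=y+tx$ has square zero and rank $m$ over $\k(t)$. So its image is equal to its kernel. Let $w\in\Lambda^m(\k[t]^n)$ be a primitive Pl\"ucker vector of this subspace. Identifying $\Lambda^n\k^n$ with $\k$, we have
$$(\Lambda^mz)(\omega)=c\,(w\wedge\omega)\,w$$
for some scalar $c\in\k(t)$. By Gauss' lemma, $c$ is a greatest common divisor of the $m\times m$ minors of $z$. On the free summand, $y+tx$ has the same rank for all $t\in\k$. So $c$ is a constant multiple of $\prod_i(t+\lambda_i)$. The displayed formula gives
$$\Delta(y+tx)=c\;w_{1,\dots,m}^2\;.$$
This polynomial is nonzero for general $p$, since $x$ has a conjugate with $\Delta(x)=1$. Squares have zero derivative, so its logarithmic derivative in $t$ is $\sum_i1/(t+\lambda_i)$.

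Now consider the logarithmic derivative of $\Delta(y+tx)$ as an element of $K(t)$. Multiplying its numerator and denominator by $\Delta(y+tx)$, we see from lemma \ref{lm-Delta} that it belongs to $Q(t)$. Write it in lowest terms, with monic denominator $\chi\in Q[t]$. At a general point $g\sigma(\lambda)$, the polynomial $\chi$ specializes to $\prod_i(t+\lambda_i)$. So its coefficients $\chi_1,\dots,\chi_e\in Q$ pull back to the elementary symmetric functions of $\lambda$.

For distinct $\lambda_i$, these symmetric functions have independent differentials. So, at a general point, the $d\chi_i$ vanish on $\g\cdot p$ and are independent on the image of $d(g\sigma)$. On the other hand, (i) gives $\dim Y\le\dim(G\cdot p)+e$. With fact (a), this proves (ii). It also shows that the $d\chi_i$ form a basis of the annihilator of $\g\cdot p$. By fact (b),
$$K^{G_1}\subset K^{[2]}(\chi_1,\dots,\chi_e)\subset Q\;.\qedhere$$
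\end{proof}

\begin{theorem}\label{thm-inv}
We have $\HH=\k[\C]^{G_1}$ and $Q(\HH)=Q(\k[\C])^{G_1}$.
\end{theorem}
\begin{proof}
By \eqref{eq-sandwich}, the minimal primes of $\HH$ correspond to the components of $\C$. So $Q(\HH)$ is the product of the fields $Q$ of lemma \ref{lm-generic}, and the second equality follows. If $f\in\k[\C]^{G_1}$, then $f\in Q(\HH)$ and $f^2\in\HH$. Since $\HH$ is weakly normal, $f\in\HH$.
\end{proof}

\section{The second Frobenius kernel}\label{sec-second}

\subsection{Collapsing}
The Frobenius map identifies $G_2/G_1$ with $G_1$. By corollary \ref{cor-G1}, the odd cohomology of $G_1$ is zero, and $f\mapsto f\circ F$ identifies $\k[\N]_j^{(1)}$ with $H^{2j}(G_1,\k)$. So the Lyndon--Hochschild--Serre spectral sequence of $G_1\subset G_2$ has zero odd rows, and it reads
\begin{equation}\label{eq-LHS}
E_2^{s,2j}=H^s(G_1,\k[\N]_j)\Longrightarrow H^{s+2j}(G_2,\k)\;.
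\end{equation}
Its second page is $\HH$, with the total degree.

Let $A=\mathbb{G}_{a,2}\times\mathbb{G}_{a,1}$ be the product of the second and first Frobenius kernels of the additive group. It has coordinates $t,t'$, with $t^4=t'^2=0$. We have $H^*(A,\k)=\k[u_1,u_2,v]$, where the three generators are the degree one classes of the additive characters $t$, $t^2$ and $t'$ \cite[I.4.27]{Jantzen}. The spectral sequence of $A_1\subset A$ collapses, and the filtration of its abutment is by the powers of $u_2$.

Each point $(y,x)\in\C$ defines a homomorphism
$$\phi_{y,x}:A\to G_2\;,\qquad(t,t')\mapsto(1+ty)(1+t'x)\;.$$
It sends $A_1$ into $G_1$, so it induces a morphism of spectral sequences.

\begin{lemma}\label{lm-detect}
Let $c\in\k[\g\times\N]$ be a cocycle representing a class of $E_2^{s,2j}$. The image of this class under $\phi_{y,x}^*$ is congruent to $c(Fy,Fx)\,u_2^sv^{2j}$ modulo $u_1$.
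\end{lemma}
\begin{proof}
We use the naturality in proposition \ref{prop-May} twice. On $A_1$, the class $f\circ F\in H^*(G_1,\k)$ restricts to $f(F(u_1y+vx))$. Modulo $u_1$, this is $f(v^2Fx)$. The induced map $A/A_1\to G_2/G_1=G_1$ is $t^2\mapsto1+t^2Fy$, so it substitutes $u_2Fy$ for the variable of $\g$.
\end{proof}

\begin{proposition}\label{prop-collapse}
The spectral sequence \eqref{eq-LHS} collapses at the second page.
\end{proposition}
\begin{proof}
The map $\res$ is injective on $\HH$, and $F$ is bijective on the points of $\C$. So, by lemma \ref{lm-detect}, the maps $\phi_{y,x}^*$ are jointly injective on the second page. Their targets have zero differentials. By induction on the page, all the differentials of \eqref{eq-LHS} are zero.
\end{proof}

\subsection{The algebra structure}
For $h\in H^*(G_2,\k)$, let $\psi(h)(y,x)$ be the value of the polynomial $\phi_{y,x}^*h$ at $(u_1,u_2,v)=(0,1,1)$. The maps $\phi_{y,x}$ form a homomorphism of group schemes over $\k[\C]$, so $\psi(h)$ is a regular function. We obtain a morphism of $G$-algebras
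$$\psi:H^*(G_2,\k)\to\k[\C]\;.$$
Restricting $\phi_{y,x}$ along $t\mapsto(t,t^2)$, one sees that $\psi$ is the map of \cite{SFB1}, composed with reduction modulo nilpotents.

\begin{theorem}\label{thm-psi}
The map $\psi$ doubles degrees, and it is an isomorphism onto $\HH^{[2]}$.
\end{theorem}
\begin{proof}
{\bf Step 1: injectivity.}
Let $0\ne h\in H^i(G_2,\k)$, and let its leading term lie in $E_2^{s,i-s}$ and be represented by a cocycle $c$. Modulo $u_1$ we can write
$$\phi_{y,x}^*h=\sum_{a\ge s}f_a(y,x)\,u_2^av^{i-a}\;.$$
Rescaling $t$ and $t'$ shows that $f_a$ has degree $2a$ in $y$ and degree $i-a$ in $x$. So $\psi(h)=\sum f_a$ has total degree $2i$, and the $f_a$ are its bihomogeneous components. By lemma \ref{lm-detect}, $f_s=c\circ F$ is nonzero. Hence $\psi(h)\ne0$.

{\bf Step 2: $\psi(h)$ is the square of a rational function.}
Let $Y$ and $\sigma$ be as in lemma \ref{lm-generic}. The homomorphism $\phi_{\sigma(\lambda)}$ factors as
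$$A\to(\mathbb{G}_{a,2})^e\times A\to G_2\;.$$
The first map is $(t,t')\mapsto(\lambda_1t+t',\dots,\lambda_et+t',(t,t'))$. The second map uses the upper root subgroup of each summand $M(\lambda_i)$ and the action of $A$ on $N$, and it does not depend on $\lambda$.

The two cohomology generators of the $i$-th factor $\mathbb{G}_{a,2}$ pull back to $\lambda_iu_1+v$ and $\lambda_i^2u_2$. Setting $u_1=0$, we find that $\psi(h)\circ\sigma$ is a polynomial in the $\lambda_i^2$. By equivariance, the same holds for $\psi(h)\circ g\sigma$, for every $g\in G$.

The group $G_2$ acts trivially on its own cohomology, so $\psi(h)$ is $G_2$-invariant. In particular its differential vanishes on $\g\cdot p$. By lemma \ref{lm-generic}(ii), its differential vanishes at the general point of $Y$. This holds for every component, so $\psi(h)=f^2$ with $f\in Q(\k[\C])$.

{\bf Step 3: the image.}
Write $\k[G_2]=\k[t_{ij}]/(t_{ij}^4)$, where the $t_{ij}$ are the entries of $g-1$. The coaction of $G_2$ extends to rational functions. Let it send $f$ to $f+\sum_{\alpha\ne0}f_\alpha t^\alpha$. Since $f^2$ is invariant, we have $\sum_{\alpha\ne0}f_\alpha^2t^{2\alpha}=0$. Hence $f_\alpha=0$ for every nonconstant squarefree monomial $t^\alpha$. This means that $f$ is $G_1$-invariant.

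By theorem \ref{thm-inv}, we get $f\in Q(\HH)$ and $f^2\in\HH$. Weak normality gives $f\in\HH$. So the image of $\psi$ is contained in $\HH^{[2]}$. By proposition \ref{prop-collapse}, the dimension of $H^i(G_2,\k)$ is that of the degree $i$ part of $\HH$, hence that of the degree $2i$ part of $\HH^{[2]}$. So the inclusion is an equality.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-main}]
Part (i) follows from theorems \ref{thm-inv} and \ref{thm-psi}. Parts (ii) and (iii), and the vanishing in odd degrees for odd $n$, then follow from proposition \ref{prop-H}. For even $n$, lemma \ref{lm-Delta} provides a nonzero class of degree $n+1$.

Let $n$ be odd. By lemma \ref{lm-generic}, every element of $\HH$ is a square in $Q(\k[\C])$. The square roots form a subalgebra $B$ with $B^{[2]}=\HH$. By \eqref{eq-sandwich}, we have $\k[\C]\subset B$ and $B^{[2]}\subset\k[\C]$. Moreover $B$ is weakly normal, since it is isomorphic to $\HH$ as a ring. So $B$ is the weak normalization of $\k[\C]$, and $\psi$ identifies $H^*(G_2,\k)$ with the algebra of fourth powers of $B$.
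\end{proof}

\begin{example}
Let $n=2$ and $\mu=(j,-j)$. Domino patterns of shape $\mu$ and spin $s$ exist only if $s\equiv j\pmod2$. In that case there are $j+1$ of them with $b_{21}=0$, and $s$ of them with $b_{21}>0$. So the Poincar\'e series is
$$\sum_{s\equiv j\ (2)}(s+j+1)\,t^{s+2j}=1+3t^2+3t^3+8t^4+\cdots\;.$$
This agrees with the rank one computations of \cite{AJ,Ngo}, once the weights are restricted to those of $GL_2$.
\end{example}

\subsection{Relation with the fundamental theorems}
The Friedlander--Suslin classes span subspaces of $H^2(G_2,\k)$ and $H^4(G_2,\k)$, and $\psi$ sends them to the fourth powers of the entries of $y$ and $x$ \cite[Section 5]{SFB1}. The injectivity of $\psi$ thus gives a second fundamental theorem for $G_2$ in every rank: the relations among these classes are exactly the equations of the reduced variety $\C$.

If $n$ is even, these classes do not generate $H^*(G_2,\k)$, because of the class of degree $n+1$. If $n$ is odd, theorem \ref{thm-main}(iv) shows that they generate it if and only if $\C$ is weakly normal. We have not been able to decide this. To pass from $G_2$ to the rational cohomology of $G$ considered in \cite{Touze}, one would also want good filtrations.

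\begin{question}\label{qn}
Is $\C$ weakly normal when $n$ is odd? Does $H^*(G_2,\k)^{(-2)}$ have a good filtration for all $n$?
\end{question}

\end{document}
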